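\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{conj}{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}
\def\avd{{\em avd}}

\title{\bf $\Delta+6$ Colors Suffice for Adjacent Vertex
Distinguishing Edge Colorings, for Every $\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is adjacent vertex distinguishing if the two
ends of every edge see different sets of colors. We show that
$\Delta+6$ colors suffice for such a coloring of any simple graph
of maximum degree $\Delta$ without isolated edges. There is no
condition on $\Delta$. The earlier bounds $\Delta+300$ of Hatami and
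$\Delta+19$ of Joret and Lochet both require $\Delta$ to be large.
\end{abstract}

\noindent {{\sc AMS Subject Classification:} \quad 05C15}
\newline
{{\sc Keywords:} adjacent vertex distinguishing edge coloring,
neighbor distinguishing index, linear forest, matching.}

\section{Introduction}
Graphs are finite and simple unless stated otherwise. We write
$\deg_G(v)$ for the degree of $v$ in $G$, and $\Delta$ for the maximum
degree of $G$. A matching {\sf covers} the ends of its edges and
{\sf misses} all other vertices. Given an edge coloring $c$, we write
$S_c(v)$ for the set of colors on the edges at $v$.

A proper edge coloring $c$ is {\sf adjacent vertex distinguishing},
or an {\sf \avd-coloring}, if $S_c(u)\neq S_c(v)$ for each edge $uv$.
Such a coloring exists exactly when the graph has no isolated edge,
and the least number of colors it needs is the
{\sf \avd-chromatic number}. The central problem about this parameter
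is due to Zhang, Liu and Wang.

\begin{conj}\label{conj}
{\bf \cite{ZLW}} Apart from $K_2$ and $C_5$, every connected graph
has an \avd-coloring with $\Delta+2$ colors.
\end{conj}

Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BGLS} proved the
conjecture for bipartite graphs and for $\Delta=3$, and obtained the
general bound $\Delta+O(\log\chi(G))$. The first bound with an
additive constant was found by Hatami, using the Local Lemma. Joret
and Lochet lowered the constant by entropy compression.

\begin{known}
{\bf \cite{Hatami}} For $\Delta>10^{20}$, every graph without
isolated edges has an \avd-coloring with $\Delta+300$ colors.
\end{known}

\begin{known}
{\bf \cite{JL}} For sufficiently large $\Delta$, every graph without
isolated edges has an \avd-coloring with $\Delta+19$ colors.
\end{known}

The bounds we know of that hold for all $\Delta$ either inherit a very
large additive constant from these theorems or have an excess over
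$\Delta$ that is unbounded. Examples are $\frac52(\Delta+2)$, due to
Zhang, Wang and Lih~\cite{ZWL}, and $2\Delta+2$, due to
Vu\v{c}kovi\'{c}~\cite{Vuckovic}. We reduce the additive constant
to $6$ and remove the condition on $\Delta$.

\begin{theorem}\label{main}
Every graph with maximum degree $\Delta$ and without isolated edges
has an \avd-coloring with at most $\Delta+6$ colors.
\end{theorem}

We do not prove Conjecture~\ref{conj}, but Theorem~\ref{main} comes
within four colors of it for every graph. The proof uses no
probability. The only results it relies on are the following two.

\begin{known}\label{vizing}
{\rm [Vizing \cite{Vizing}]} Every graph has a proper edge coloring
with $\Delta+1$ colors.
\end{known}

\begin{known}\label{fournier}
{\rm [Fournier \cite{Fournier}]} Let $q\ge1$. If a graph has maximum
degree at most $q$, and its vertices of degree $q$ induce a forest,
then it has a proper edge coloring with $q$ colors.
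\end{known}

Our approach was prompted by a recent theorem of Chen, Folz and
Shan~\cite[Theorem~1.5]{CFS}: with $\chi'(G)+3$ colors, one can
prescribe a missing color at every vertex. (They improve a result of
Peng and Wu with $\chi'(G)+5$ colors; see~\cite{CFS}.) This does not
give an \avd-coloring, since each of two adjacent vertices may also
miss the color prescribed at the other. Lemma~\ref{exchange} below
prescribes missing colors at the same cost of three colors, one color
at a time. We prove it in full, because we need to know how the other
missing colors change. Three further ingredients have been used before.
Linking alternating paths through pairs of vertices, as in
Lemma~\ref{matchings}, follows Balister, Kostochka, Li and
Schelp~\cite{BKLS}. Setting aside a linear forest for extra colors
occurs in work on vertex distinguishing colorings, for example
in~\cite{He}. The labels in Lemma~\ref{labels} come from the standard
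coloring of shift graphs; see~\cite{HE}.

Section~2 contains the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}
Let $G$ be a graph without isolated edges. We may assume that $G$ has
an edge, so $\Delta\ge2$. Put $q=\Delta-1$. We will partition $E(G)$
into $q$ matchings, a graph $D$ which receives three colors, and a
linear forest $R$ which receives four. There are three steps.

\begin{itemize}
\item The first step sets $R$ aside and divides almost all other edges
into matchings $M_1,\ldots,M_q$.

\item The second step replaces these, one at a time, by matchings
$N_1,\ldots,N_q$, and collects the displaced edges in $D$. It
restricts the ways in which two adjacent vertices can be covered by
exactly the same matchings.

\item The third step separates the remaining pairs with three vertex
labels, which are recorded in the coloring of $R$, and with the
coloring of $D$.
\end{itemize}

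\subsection{First Step}
A {\sf linear forest} is a graph whose components are paths, possibly
with one vertex. A spanning linear forest of $G$ is {\sf good} if each
of its components with at most two vertices contains a vertex $v$ with
$\deg_G(v)<\Delta$.

\begin{lemma}\label{forest}
The graph $G$ has a good linear forest.
\end{lemma}
\begin{proof}
Take a proper edge coloring with colors $1,\ldots,\Delta+1$. By
recoloring edges with $1$ while this is possible, we may assume that
the edges of color $1$ form a maximal matching.

Let $X$ be the set of edges of color $1$ each of whose ends meets
exactly one of the colors $2,3$. Each end of an edge in $X$ is an end
of a maximal path colored with $2$ and $3$. Regard these paths as nodes,
and $X$ as a set of edges between them. The resulting multigraph may
have loops and has maximum degree at most $2$. Orient it so that each
node is the head of at most one edge. For each $e\in X$, interchange
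$2$ and $3$ on the path at its head if necessary, so that an end of $e$
meets color $2$.

Consider the spanning subgraph formed by colors $1$ and $2$. A vertex
of degree $\Delta$ misses only one color, so it is not isolated in this
subgraph. Suppose that an edge $uv$ with $\deg_G(u)=\deg_G(v)=\Delta$
is a component. If $uv$ has color $2$, then both ends miss $1$,
contrary to maximality. If it has color $1$, then both ends miss $2$
and hence meet $3$. Thus $uv\in X$, contrary to the previous paragraph.
Deleting one edge from each cycle now gives a good linear forest.
\end{proof}

Fix a good linear forest $F$ with as many edges as possible. A
component of $F$ is {\sf closed} if it has at least three vertices and
its ends are adjacent in $G$. A vertex $v$ is {\sf loose} if
$\deg_F(v)\le1$ or $v$ lies in a closed component.

\begin{lemma}\label{loose}
Loose vertices in different components of $F$ are not adjacent in $G$.
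\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are such vertices and $uv\in E(G)$. Their
components can be replaced by paths of $G$ on the same vertex sets
which end at $u$ and at $v$. Adding $uv$ gives a linear forest with
more edges than $F$. The new component has at least three vertices,
unless $u$ and $v$ were isolated in $F$, in which case their degrees in
$G$ are less than $\Delta$. So the new forest is good, a contradiction.
\end{proof}

For every closed component $p_1p_2\ldots p_m$ of $F$, remove the edge
$p_1p_2$ and direct it from $p_1$ to $p_2$. Let $D_0$ be the directed
graph on $V(G)$ formed by these edges, and let $R$ be what remains of
$F$. A vertex $v$ is {\sf inner} if $\deg_R(v)=2$. An {\sf end pair}
is either the vertex set of a two-vertex component of $F$, or the pair
$\{p_2,p_m\}$ of a closed component. End pairs are pairwise disjoint and
contain no inner vertex. Every vertex that is not inner is loose, so
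Lemma~\ref{loose} gives
\begin{equation}\label{ends}
uv\in E(G),\ \ \deg_R(u)=\deg_R(v)\le1
\quad\Longrightarrow\quad \{u,v\}\mbox{ is an end pair.}
\end{equation}

\begin{lemma}\label{matchings}
The set $E(G)\setminus E(F)$ can be partitioned into matchings
$M_1,\ldots,M_q$, some possibly empty, with the following properties.
\begin{enumerate}
\item[$(a)$] If $uv$ is a two-vertex component of $F$, then some $M_j$
covers exactly one of $u,v$.
\item[$(b)$] If $uv\in M_j$ and both $u$ and $v$ are inner, then every
$M_i$ with $i<j$ covers at least one of $u,v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G'=G-E(F)$. Since $F$ is good, $G'$ has maximum degree at most
$q$. A vertex of degree $q$ in $G'$ has degree at most $1$ in $F$. By
Lemma~\ref{loose}, these vertices induce a graph of maximum degree at
most $1$. Theorem~\ref{fournier} therefore gives a proper edge coloring
$\sigma$ of $G'$ with colors $1,\ldots,q$. Call a two-vertex component
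$uv$ of $F$ {\sf bad} if $S_\sigma(u)=S_\sigma(v)$, and choose $\sigma$
with the fewest bad components.

Suppose that $uv$ is bad. Then $u$ and $v$ have the same degree in $G$.
This degree is at least $2$ because $G$ has no isolated edge, and it is
less than $\Delta$ because $F$ is good. Hence some color $\alpha$ is
missing at $u$ and $v$, and $v$ has a neighbor $z\neq u$.
Lemma~\ref{loose} gives $\deg_F(z)=2$, so some color $\beta$ is missing
at $z$. If a color were missing at both $v$ and $z$, then giving it to
$vz$ would reduce the number of bad components. Thus $\beta$ is present
at $u$ and $v$, and $\alpha$ is present at $z$.

Let $\tau$ be the transposition of $\alpha$ and $\beta$. Form a graph
$J$ from the edges colored $\alpha$ or $\beta$, together with the
two-vertex components $xy$ of $F$ for which
$$S_\sigma(y)=\tau(S_\sigma(x))\neq S_\sigma(x).$$
Each such $x$ and $y$ meets exactly one of $\alpha,\beta$. So $J$ has
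maximum degree at most $2$, and $u,v,z$ have degree $1$ in $J$. The
component $P$ of $J$ containing $z$ is therefore a path, and it
contains at most one of $u,v$.

Interchange $\alpha$ and $\beta$ on $P$. A component $xy$ of $F$ could
become bad only if exactly one of $x,y$ lay in $P$ and the displayed
condition held. That condition puts $xy$ in $J$, so this is impossible.
If $P$ contains $u$ or $v$, then $uv$ is no longer bad. Otherwise
$\alpha$ is now missing at both $v$ and $z$, and we give it to $vz$. In
both cases the number of bad components falls, a contradiction. This
proves $(a)$ for the color classes of $\sigma$.

Finally, as long as an edge between inner vertices can be properly
recolored with a smaller color, recolor it. This terminates, preserves
$(a)$, and gives $(b)$.
\end{proof}

\subsection{Second Step}
Let $U\subseteq V(G)$. A {\sf reserve for $U$} is a spanning subgraph
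of $G$ with an orientation such that
\begin{itemize}
\item every vertex has out-degree at most $1$ and degree at most $3$;
\item every vertex of $U$ has out-degree $0$ and degree at most $1$.
\end{itemize}
Here the degree is the sum of the in-degree and the out-degree. The
next lemma exchanges edges between a matching and a reserve so that
the matching misses a given set.

\begin{lemma}\label{exchange}
Let $B$ be a reserve for $U$, let $M$ be a matching of $G$ disjoint
from $E(B)$, and let $A\subseteq U$. Then $E(B)\cup M$ can be
partitioned into a matching $N$ and the edge set of a reserve $B'$ for
$U\setminus A$ so that the following hold.
\begin{enumerate}
\item[$(a)$] $N$ misses every vertex of $A$.
\item[$(b)$] A vertex outside $A$ with out-degree $0$ in $B$ has
out-degree $0$ in $B'$.
\item[$(c)$] A vertex covered by $N$ and missed by $M$ has out-degree
$1$ in $B$ and out-degree $0$ in $B'$.
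\item[$(d)$] No vertex has smaller in-degree in $B'$ than in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $W=U\setminus A$. Call a vertex $z$ {\sf full} if $z\in W$ and
$\deg_B(z)=1$, or if $z\notin W$ and $\deg_B(z)=3$. In-neighbors are
always taken in $B$. A full vertex has one in-neighbor if it lies in
$W$, and at least two otherwise. No in-neighbor lies in $U$, and
distinct vertices have no common in-neighbor.

Start with $Y=M$ and repeat the following as long as possible. Find an
edge $e\in Y$ such that each full end $z$ of $e$ has an in-neighbor
missed by $Y$. Fix such an in-neighbor $p(z)$ for each full end $z$,
and delete $e$ from $Y$.

When this stops, each $e\in Y$ has a full end all of whose in-neighbors
lie in $V(Y)$. That end has at least as many in-neighbors as $e$ has
ends outside $W$. Summing over $e\in Y$, we get
$$|V(Y)\setminus U|\ \ge\ |V(Y)\setminus W|.$$
Therefore $V(Y)\cap A=\emptyset$.

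Now put $T=A$, and treat the deleted edges $e$ in the reverse order of
their deletion.
\begin{enumerate}
\item If $e$ has no end in $T$, do nothing.
\item If $e$ has both ends in $T$, move it from the matching to the
reserve, with either direction.
\item If $e=yz$ with $y\in T$ and $z\notin T$, move it to the reserve,
directed from $y$ to $z$. If $z$ is full, also move the edge $p(z)z$
from the reserve to the matching, and add $p(z)$ to $T$.
\end{enumerate}
Let $N$ and $B'$ be the results. A vertex $p(z)$ added to $T$ is either
missed by $M$, or lies on a deleted edge that has not yet been treated.
So no end of an edge joins $T$ once that edge has been treated, and $T$
stays disjoint from $V(Y)$. Hence the edges removed from $M$ are
exactly those that meet the final set $T$.

Every edge of $N\setminus M$ has the form $p(z)z$, where
$p(z)\in T\setminus A$, and $z\notin T$ is an end of an edge removed
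from $M$. These vertices $z$ are distinct, and so are the vertices
$p(z)$. Thus $N$ is a matching and $(a)$ holds.

Only vertices of $T$ receive new outgoing edges, at most one each. A
vertex of $A$ had no outgoing edge, and a vertex of $T\setminus A$ has
lost the one it had. So all out-degrees in $B'$ are at most $1$, and
$(b)$ holds. A vertex covered by $N$ and missed by $M$ is some $p(z)$
that received no new outgoing edge, which gives $(c)$. An incoming edge
is removed only when it is replaced by another, which gives $(d)$.

Finally, the degree of a vertex in the reserve rises only if the vertex
is covered by $M$ and missed by $N$, and then it rises by one. Such a
vertex lies in $A$, or is a vertex $z$ in case 3 that is not full. No
vertex of $A$ is full. Hence $B'$ is a reserve for $W$.
\end{proof}

We apply the lemma to $M_1,\ldots,M_q$ in turn. To choose the sets $A$
we need some definitions.

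\begin{itemize}
\item An index $j$ is a {\sf gap} of an inner vertex $v$ if $M_j$
misses $v$. Let $t(v)$ be the sixth smallest gap of $v$, or $q+1$ if
$v$ has fewer than six gaps.

\item An edge $uv$ between inner vertices is {\sf relevant} if it lies
in $R$, or in some $M_j$ with $j<\min\{t(u),t(v)\}$.

\item Once $N_1,\ldots,N_j$ have been constructed, two inner vertices
are {\sf $j$-twins} if they are joined by a relevant edge and each of
$N_1,\ldots,N_j$ covers both or neither of them. This includes the case
$j=0$. We call $q$-twins simply {\sf twins}.
\end{itemize}

Let $U_0$ be the set of vertices of out-degree $0$ in $D_0$. Then $D_0$
is a reserve for $U_0$. The set $U_0$ contains all inner vertices and
all end pairs, and inner vertices are isolated in $D_0$. For
$j=1,\ldots,q$ perform the following.

\medskip
\noindent{\bf Round $j$}
\begin{enumerate}
\item Call an inner vertex $v\in U_{j-1}$ a {\sf candidate} if
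$j<t(v)$, the matching $M_j$ covers $v$, and $M_j$ covers every
$(j-1)$-twin of $v$ that lies in $U_{j-1}$.

\item Choose a maximal set $A_j$ of candidates no two of which are
$(j-1)$-twins. Its vertices are {\sf selected} in round $j$. Put
$U_j=U_{j-1}\setminus A_j$.

\item Apply Lemma~\ref{exchange} to $D_{j-1},U_{j-1},M_j,A_j$ to obtain
a matching $N_j$ and a reserve $D_j$ for $U_j$.
\end{enumerate}

The lemma applies because all edges of $D_{j-1}$ come from $D_0$ and
$M_1,\ldots,M_{j-1}$. Put $D=D_q$. Then $N_1,\ldots,N_q,E(D),E(R)$
partition $E(G)$.

We say that $v$ is {\sf hit} in round $j$ if $v\in U_j$, and $v$ is
covered by $M_j$ but missed by $N_j$. By Lemma~\ref{exchange}$(c)$,
\begin{equation}\label{keep}
\mbox{a vertex of $U_{j-1}$ that is missed by $M_j$ is also missed
by $N_j$.}
\end{equation}
So for $v\in U_j$, round $j$ raises the degree of $v$ in the reserve by
one if $v$ is hit, and leaves it unchanged otherwise. This degree is at
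most $1$. Hence every vertex is hit at most once, and it has in-degree
$1$ just after it is hit.

\begin{lemma}\label{relevant}
If $u$ and $v$ are adjacent inner vertices, and every $N_j$ covers both
or neither of them, then they are twins.
\end{lemma}
\begin{proof}
Let $w$ be any inner vertex. Its out-degree starts at $0$ and, by
Lemma~\ref{exchange}$(b)$, can rise only in the round in which $w$ is
selected. By Lemma~\ref{exchange}$(c)$, there is thus at most one $i$
such that $w$ is missed by $M_i$ and covered by $N_i$. In other words,
the degree of $w$ in the reserve falls at most once. This degree starts
at $0$ and ends at most at $3$, so it rises at most four times. That
is, there are at most four $i$ such that $w$ is covered by $M_i$ and
missed by $N_i$.

Suppose that $uv$ is not relevant. We may assume that $uv\in M_j$ with
$j\ge t(v)$. Since $j$ is not a gap of $v$, there are six gaps $i<j$ of
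$v$. By Lemma~\ref{matchings}$(b)$, all six corresponding matchings
$M_i$ cover $u$. Among the six matchings $N_i$, at least five miss $v$
and at most four miss $u$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{twins}
The following hold.
\begin{enumerate}
\item[$(a)$] If $u$ and $v$ are twins, $u\in A_j$ and $v\in U_{j-1}$,
then $v$ is hit in round $j$.
\item[$(b)$] An inner vertex $v$ that is never selected has at most
$2+\deg_D(v)$ twins.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The vertices $u$ and $v$ are $(j-1)$-twins, so $v\notin A_j$.
Since $u$ was a candidate, $M_j$ covers $v$. The matching $N_j$ misses
$u$, and therefore misses its twin $v$.

$(b)$ Let $m$ be the number of indices $j<t(v)$ for which $M_j$ covers
$v$. There are at most $m+2$ relevant edges at $v$, so $v$ has at most
$m+2$ $0$-twins. Consider one of these $m$ indices $j$. If $v$ is a
candidate in round $j$, then it has a $(j-1)$-twin in $A_j$, by
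maximality. If it is not a candidate, then it has a $(j-1)$-twin in
$U_{j-1}$ that is missed by $M_j$. By Lemma~\ref{exchange}$(a)$
and~(\ref{keep}), in both cases $N_j$ misses a $(j-1)$-twin of $v$. So
$v$ has fewer $j$-twins than $(j-1)$-twins, unless $v$ is hit in round
$j$. The number of rounds in which $v$ is hit is $\deg_D(v)$, and the
bound follows.
\end{proof}

\subsection{Third Step}
Let $K$ be the group $\mathbb{Z}_2\times\mathbb{Z}_2$, and call its
three nonzero elements {\sf labels}. A {\sf root} is a vertex of
in-degree $1$ and out-degree $0$ in $D$. Let $C$ be a set of three
colors, and take $\{1,\ldots,q\}$, $C$ and $K$ to be pairwise disjoint.

\begin{lemma}\label{labels}
We can give each inner vertex $v$ a label $\lambda(v)$, and each root
$v$ a color $\kappa(v)\in C$, so that the following hold.
\begin{enumerate}
\item[$(a)$] If $u$ and $v$ are twins with $\deg_D(u)=\deg_D(v)$, then
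$\lambda(u)\neq\lambda(v)$, or both are roots and
$\kappa(u)\neq\kappa(v)$.
\item[$(b)$] If $\{u,v\}$ is an end pair of two roots, then
$\kappa(u)\neq\kappa(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
End pairs are disjoint and contain no inner vertex. So we can define
$\kappa$ on the roots that are not inner in such a way that $(b)$
holds.

For an inner vertex $v$, let $r_j(v)$ be the number of matchings among
$N_1,\ldots,N_j$ that miss $v$. Twins have the same $r_j$ for every
$j$. Suppose that $v$ is selected in round $j$, and put $s(v)=r_j(v)$.
If $v$ was hit in some round $i$, necessarily with $i<j$, put
$h(v)=r_i(v)$. Otherwise put $h(v)=0$. Since $j<t(v)$, the vertex $v$
has at most five gaps before $j$, and it is hit at most once. Therefore
$$0\le h(v)<s(v)\le7.$$

List the eight sets of labels as $\Lambda_0,\ldots,\Lambda_7$, in order
of nondecreasing size. For $0\le h<s\le7$, the set
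$\Lambda_s\setminus\Lambda_h$ is nonempty; fix an element $\ell(h,s)$
of it. For every selected vertex $v$, define
$$\lambda(v)=\ell(h(v),s(v)),$$
and choose $\kappa(v)$ arbitrarily if $v$ is a root. Two selected twins
$u,v$ are selected in different rounds, say $u$ first.
Lemma~\ref{twins}$(a)$ gives $h(v)=s(u)$. Hence
$\lambda(u)\in\Lambda_{s(u)}$ and $\lambda(v)\notin\Lambda_{s(u)}$, so
$(a)$ holds for this pair.

Now treat the inner vertices $v$ that are never selected, one at a
time. They lie in $U_q$, so each is isolated in $D$ or is a root. If
$v$ is isolated in $D$, it has at most two twins by
Lemma~\ref{twins}$(b)$. Give it a label that neither of them has
received.

If $v$ is a root, it has at most three twins, and only those of degree
$1$ in $D$ matter. Let $u$ be such a twin which is not a root. Then $u$
has out-degree $1$, so it was selected. It has in-degree $0$, so by
Lemma~\ref{exchange}$(d)$ it was never hit. By Lemma~\ref{twins}$(a)$,
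it was selected in the unique round $i$ in which $v$ was hit. Thus all
these twins have the same label $\ell(0,r_i(v))$. At least six pairs
$(\lambda(v),\kappa(v))$ avoid that label. At most three of these pairs
have already been given to twins of $v$ that are roots, and we choose
another one. When all vertices have been treated, $(a)$ holds.
\end{proof}

We now define the coloring $c$. Give color $j$ to the edges of $N_j$,
for $1\le j\le q$.

Since all out-degrees in $D$ are at most $1$, a component of $D$ with
$n$ vertices has $n-1$ or $n$ edges. So it contains at most one cycle
and at most one vertex of out-degree $0$. Its maximum degree is at most
$3$. Color its edges properly from $C$, by first coloring the cycle, if
there is one, and then adding pendant edges one at a time. If the
component contains a root $v$, permute the three colors in the
component so that the edge at $v$ has color $\kappa(v)$.

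Color the edges of each path of $R$ with elements of $K$, from one end
to the other. The first edge gets $0$. If the edge arriving at an inner
vertex $v$ has color $x$, the next edge gets $x+\lambda(v)$. This
coloring is proper because $\lambda(v)\neq0$, and the two colors from
$K$ at $v$ have sum $\lambda(v)$.

Altogether $c$ is a proper edge coloring of $G$ with at most
$q+3+4=\Delta+6$ colors. Suppose that $S_c(u)=S_c(v)$ for an edge $uv$.
Then $u$ and $v$ have the same degree in $R$, have the same degree in
$D$, and are covered by the same matchings $N_j$. If both are roots,
then also $\kappa(u)=\kappa(v)$.

If $u$ and $v$ are inner, then they are twins by Lemma~\ref{relevant}.
Adding their colors from $K$ shows that $\lambda(u)=\lambda(v)$. This
contradicts Lemma~\ref{labels}$(a)$.

Otherwise $\{u,v\}$ is an end pair by~(\ref{ends}), and $u,v\in U_q$.
By Lemma~\ref{labels}$(b)$ they are not both roots, so both are isolated
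in $D$. Hence both are isolated in $D_0$, and neither is ever hit. The
first fact excludes the pair $\{p_2,p_m\}$ of a closed component, so
$uv$ is a two-vertex component of $F$. The second fact,
with~(\ref{keep}), shows that each of $u,v$ is covered by $N_j$ exactly
when it is covered by $M_j$. This contradicts
Lemma~\ref{matchings}$(a)$. Thus $c$ is an \avd-coloring, and
Theorem~\ref{main} is proved.

\begin{remark}
The coloring can be found in polynomial time.
Theorems~\ref{vizing} and~\ref{fournier} have polynomial-time proofs.
The extremal choices of $F$ and $\sigma$ can be replaced by repeating
the improvements in the proofs of Lemmas~\ref{loose}
and~\ref{matchings}, each at most $|V(G)|$ times. All remaining choices
are greedy.
\end{remark}

\end{document}
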